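\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ima}{\mathrm{i}}
\newcommand{\GbE}{\mathrm{G}\beta\mathrm{E}}
\newcommand{\GBE}{\mathrm{G}\beta'\mathrm{E}}
\newcommand{\LbE}{\mathrm{ch}\beta\mathrm{E}}
\newcommand{\LBE}{\mathrm{ch}\beta'\mathrm{E}}
\newcommand{\FA}[1]{{}_0\mathcal{F}_0^{(#1)}}
\newcommand{\FB}[1]{{}_0\mathcal{F}_1^{(#1)}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[A first-order proof of the duality]{A first-order proof of the source--external field duality for all $\beta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Desrosiers' dualities for products of characteristic polynomials in the Gaussian and chiral $\beta$-ensembles with an external field are given a short proof. One integration by parts and one first-order identity show that the two sides obey the same recursion. No heat operator and no multivariate Hermite or Laguerre polynomial is needed. The same recursion yields the Gaussian duality for the power $-\beta/2$ as an equality of convergent integrals, under a half-plane condition that cannot be dropped.
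\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This article gives a simpler proof of the main result of Desrosiers \cite{Des}, which exchanges the number $N$ of eigenvalues in a $\beta$-ensemble with the number $n$ of characteristic polynomials being averaged. The notation is fixed first.

\subsection{$\beta$-Ensembles}

Let $\beta>0$ and $\gamma>-1$. The Gaussian ensemble $\GbE_N$ on $\mathbb{R}^N$ and the chiral ensemble $\LbE^\gamma_N$ on $\mathbb{R}_+^N$ have probability densities proportional to
\begin{equation}
\prod_{k<l}|x_k-x_l|^\beta\prod_k e^{-x_k^2}
\qquad\mbox{and}\qquad
\prod_{k<l}|x_k-x_l|^\beta\prod_k x_k^\gamma e^{-x_k},
\end{equation}
respectively. Averages are written $\langle\,\cdot\,\rangle$, and $p_m(x)=\sum_kx_k^m$. The external field enters through the hypergeometric functions ${}_0\mathcal{F}_0$ and ${}_0\mathcal{F}_1$, which are recalled in Section 2.2. Throughout, the indices $i,j$ run from $1$ to $n$, and the indices $k,l$ from $1$ to $N$.

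\subsection{The dualities}

The main result is the following \cite[Proposition 7]{Des}.

\begin{proposition}\label{propG}
Let $\beta>0$ and $\beta'=4/\beta$. For all $s\in\mathbb{C}^n$ and $f\in\mathbb{C}^N$,
\begin{multline}\label{dualPos}
e^{-p_2(f)}\Big\langle\prod_{j,k}\big(s_j\pm\ima\sqrt{2/\beta}\,x_k\big)\,\FA{2/\beta}(x;2f)\Big\rangle_{x\in\GbE_N}=\\
e^{-p_2(s)}\Big\langle\prod_{j,k}\big(y_j\pm\ima\sqrt{2/\beta}\,f_k\big)\,\FA{2/\beta'}(y;2s)\Big\rangle_{y\in\GBE_n}.
\end{multline}
If the numbers $s_j$ and $\pm f_k$ all lie above the real axis, or all below it, then, with principal powers,
\begin{multline}\label{dualNeg}
e^{-p_2(f)}\Big\langle\prod_{j,k}(s_j\pm x_k)^{-\beta/2}\,\FA{2/\beta}(x;2f)\Big\rangle_{x\in\GbE_N}=\\
e^{-p_2(s)}\Big\langle\prod_{j,k}(y_j\pm f_k)^{-\beta/2}\,\FA{2/\beta}(y;2s)\Big\rangle_{y\in\GbE_n}.
\end{multline}
\end{proposition}

For $\beta=1,2,4$, these are the matrix dualities \cite[Propositions 1 and 2]{Des} written in terms of eigenvalues. Note that \cite{Des} states Eq.~\eqref{dualNeg} for all non-real $s$ and $f$. In that generality it is false, as shown in Appendix A. The chiral companion of Eq.~\eqref{dualPos} is the first part of \cite[Proposition 8]{Des}.

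\begin{proposition}\label{propCh}
Let $\beta'=4/\beta>0$, $\gamma>-1$, $\gamma'=2(\gamma+1)/\beta-1$, $q=1+\beta(N-1)/2$ and $q'=1+\beta'(n-1)/2$. For all $s\in\mathbb{C}^n$ and $f\in\mathbb{C}^N$,
\begin{multline}\label{dualCh}
e^{p_1(f)}\Big\langle\prod_{j,k}\Big(s_j-\frac{2}{\beta}x_k\Big)\,\FB{2/\beta}(\gamma+q;x;-f)\Big\rangle_{x\in\LbE^\gamma_N}=\\
(-1)^{nN}e^{p_1(s)}\Big\langle\prod_{j,k}\Big(y_j-\frac{2}{\beta}f_k\Big)\,\FB{2/\beta'}(\gamma'+q';y;-s)\Big\rangle_{y\in\LBE^{\gamma'}_n}.
\end{multline}
\end{proposition}

Two methods of proof for general $\beta$ appear in the literature. In \cite{Des}, each average is written as the exponential of a second-order operator of Calogero type, by means of the Baker--Forrester theory of multivariate Hermite and Laguerre polynomials \cite{BF97}. The two operators are then shown to agree on the product. Duan \cite[Appendix C]{Duan} has recently used the same operators for a case without external field. Forrester \cite{For} derives the polynomial dualities from integration formulae and dual Cauchy expansions for those orthogonal polynomials; see also his review \cite{ForRev}. For negative powers, the argument of \cite{Des} is only formal, since the exponential series diverges already when $n=N=1$.

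The proof below uses neither operator exponentials nor orthogonal polynomials. For Proposition~\ref{propG}, the only imported facts are the basic properties of the Dunkl kernel and its relation to ${}_0\mathcal{F}_0$. They are listed in Section 2.2, and none of them concerns an integral. The idea is to treat the product together with the non-symmetric functions obtained by dividing it by one linear factor. On this larger family, both averages satisfy one first-order recursion, and the duality follows by induction.

Several ingredients have precedents. Lemma~\ref{lemParts} is the Dunkl form of Gaussian integration by parts and belongs to the standard theory \cite{deJeu,Ros}; its short proof is included. Lemma~\ref{lemKey} is a first-order refinement of the identity used in \cite{Des}, which is recovered by summing over $j$ and $k$. Dunkl operators were applied to functions with one distinguished variable by Sergeev and Veselov \cite{SV}, and a Cauchy kernel with extra linear factors occurs in Sahi's work \cite{Sahi}. The passage to negative powers uses the classical Dirichlet integral, also known as Feynman's parametrisation.

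\section{Preliminary definitions}

\subsection{Dunkl operators}

Set $\theta=\beta/2$. Two sets of vectors $v\in\mathbb{R}^N$, with multiplicities $m_v>0$, will be used. Type A consists of the $e_k-e_l$ with $k<l$, each of multiplicity $\theta$. Type B, needed only in the chiral case, consists of the $e_k\pm e_l$ with $k<l$, of multiplicity $\theta$, and the $e_k$, of multiplicity $\kappa>0$.

Let $\sigma_v$ be the reflection in the hyperplane $v\cdot x=0$, and let $W$ be the group generated by these reflections. The Dunkl operators and the associated weight are
\begin{equation}
D_k=\partial_k+\sum_v m_vv_k\frac{1-\sigma_v}{v\cdot x},\qquad w(x)=\prod_v|v\cdot x|^{2m_v}.
\end{equation}
In type A, with $\sigma_{kl}$ the exchange of $x_k$ and $x_l$, this reads
\begin{equation}
D_k=\partial_k+\theta\sum_{l\neq k}\frac{1-\sigma_{kl}}{x_k-x_l},\qquad w(x)=\prod_{k<l}|x_k-x_l|^\beta .
\end{equation}
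A superscript on $D_k$ indicates the variables acted upon. If $g$ is $W$-invariant, then clearly $D_k(gh)=gD_kh+h\,\partial_kg$.

\subsection{Multivariate hypergeometric functions}

Let $C_\lambda$ be the Jack polynomials of parameter $1/\theta$, normalised by $\sum_{|\lambda|=m}C_\lambda=p_1^m$, and let $[c]_\lambda=\prod_k(c-\theta(k-1))_{\lambda_k}$. By definition,
\begin{equation}\label{series}
\FA{1/\theta}(x;y)=\sum_\lambda\frac{C_\lambda(x)C_\lambda(y)}{|\lambda|!\,C_\lambda(1^N)},\qquad
\FB{1/\theta}(c;x;y)=\sum_\lambda\frac{C_\lambda(x)C_\lambda(y)}{[c]_\lambda\,|\lambda|!\,C_\lambda(1^N)},
\end{equation}
where $\lambda$ runs over the partitions with at most $N$ parts.

The Dunkl kernel is the entire function $E$ on $\mathbb{C}^N\times\mathbb{C}^N$ determined by
\begin{equation}\label{kernel}
D^x_kE(x,y)=y_kE(x,y),\qquad E(0,y)=1.
\end{equation}
For $c\in\mathbb{C}$ and $\sigma\in W$, it satisfies (see \cite[Sections 2 and 3]{deJeu} and \cite[Section 2]{Ros})
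\begin{gather}
E(x,y)=E(y,x)=E(\sigma x,\sigma y),\qquad E(cx,y)=E(x,cy),\label{sym}\\
|E(x,y)|\leq |W|^{1/2}e^{|x||y|}.\label{bound}
\end{gather}
The series \eqref{series} are its symmetrisations (see \cite{BF98} and \cite[Section 2]{BR}):
\begin{equation}\label{bessel}
\frac{1}{|W|}\sum_{\sigma\in W}E(\sigma x,2f)=
\begin{cases}
\FA{1/\theta}(x;2f)&\mbox{in type A},\\
\FB{1/\theta}\big(\kappa+\tfrac12+\theta(N-1);x^2;f^2\big)&\mbox{in type B}.
\end{cases}
\end{equation}
Here $x^2=(x_1^2,\ldots,x_N^2)$.

\subsection{Integration by parts}

For $f\in\mathbb{C}^N$ and a function $h$ of at most exponential growth, not necessarily symmetric, define
\begin{equation}
[h]_f=\frac1Z\int_{\mathbb{R}^N}h(x)\,G(x,f)\,w(x)\,dx,\qquad G(x,f)=e^{-p_2(x)-p_2(f)}E(x,2f),
\end{equation}
where $Z=\int e^{-p_2}w\,dx$. By Eq.~\eqref{bound} and Cauchy's estimates, $G$ and its derivatives have Gaussian decay in $x$, locally uniformly in $f$. When $h$ is $W$-invariant, $E$ may be replaced by its symmetrisation \eqref{bessel}.

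\begin{lemma}\label{lemParts}
One has $[1]_f=1$ and, for every polynomial $h$,
\begin{equation}\label{parts}
[x_kh]_f=\big(f_k+\tfrac12D^f_k\big)[h]_f=f_k[h]_f+\tfrac12[D_kh]_f .
\end{equation}
\end{lemma}

\begin{proof}
Eqs.~\eqref{kernel} and \eqref{sym} give $D^f_kG=2(x_k-f_k)G=-D^x_kG$. The first equality in \eqref{parts} follows at once. The second follows from $\int(hD^x_kG+GD^x_kh)\,w\,dx=0$. To see the latter, write
\[
(hD^x_kG+GD^x_kh)\,w=\partial_k(hGw)-\sum_vm_vv_k\frac{h\,\sigma_vG+G\,\sigma_vh}{v\cdot x}\,w .
\]
All terms are integrable because $m_v>0$. The first is a derivative, and the term indexed by $v$ is odd under $\sigma_v$, so each integrates to zero.

Finally, $[1]_f$ is $W$-invariant by Eq.~\eqref{sym}. Hence $\partial_{f_k}[1]_f=D_k^f[1]_f=[D_k1]_f=0$, and $[1]_f=[1]_0=1$.
\end{proof}

\section{Source--external field dualities}

Besides $x=(x_1,\ldots,x_N)$, take variables $y=(y_1,\ldots,y_n)$ with their own multiplicities $\theta'$ (and $\kappa'$). For a function $h(y,x)$, let
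\begin{equation}
L[h]=[h(s,\cdot\,)]_f\qquad\mbox{and}\qquad R[h]=[h(\,\cdot\,,f)]_s .
\end{equation}
Thus $L$ averages over $x$, $R$ averages over $y$, and both produce functions of $(s,f)$.

Suppose that a polynomial $h$ satisfies, for some indices $j,k$ and some constant $a$,
\begin{equation}\label{cond}
D^y_jh=-aD^x_kh .
\end{equation}
Then multiplication by $y_j-ax_k$ has the same effect on both averages:
\begin{equation}\label{step}
M[(y_j-ax_k)h]=\Big(s_j-af_k-\frac a2D^f_k\Big)M[h]\qquad\mbox{for $M=L$ and for $M=R$.}
\end{equation}
For $L$, this is the first equality in \eqref{parts}. For $R$, it is the second equality, applied in the variables $y$, since $R[D_j^yh]=-aR[D^x_kh]=-aD^f_kR[h]$.

\subsection{Gaussian ensembles}

Here the operators are of type A. The two parts of Proposition~\ref{propG} are treated together, with the respective parameters
\begin{equation}\label{param}
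(a,b,\theta')=(\mp\ima/\sqrt\theta,\;1,\;1/\theta)\qquad\mbox{and}\qquad(a,b,\theta')=(\mp1,\;-\theta,\;\theta).
\end{equation}
Put $u_{jk}=y_j-ax_k$. By Eq.~\eqref{bessel}, the proposition says that $L$ and $R$ agree on $\prod_{j,k}u_{jk}^b$. Define polynomials $g_m$ and $g_m^{jk}$ in $(y,x)$ by the formal series
\begin{equation}
\Pi=\prod_{j,k}(1+tu_{jk})^b=\sum_{m\geq0}g_mt^m,\qquad
\Pi_{jk}=\frac{\Pi}{1+tu_{jk}}=\sum_{m\geq0}g^{jk}_mt^m .
\end{equation}

\begin{lemma}\label{lemKey}
Each $h=g^{jk}_m$ satisfies Eq.~\eqref{cond}.
\end{lemma}

\begin{proof}
Let $r_{jk}=1/(1+tu_{jk})$. The exchange of $x_k$ and $x_l$ turns $\Pi_{jk}$ into $\Pi_{jl}$, and $\Pi_{jk}-\Pi_{jl}=at(x_k-x_l)r_{jl}\Pi_{jk}$. Likewise, $\Pi_{jk}-\Pi_{ik}=-t(y_j-y_i)r_{ik}\Pi_{jk}$. Therefore
\begin{align*}
D^y_j\Pi_{jk}&=t\,\Pi_{jk}\Big((b-1)r_{jk}-\theta'\sum_{i\neq j}r_{ik}+b\sum_{l\neq k}r_{jl}\Big),\\
-aD^x_k\Pi_{jk}&=a^2t\,\Pi_{jk}\Big((b-1)r_{jk}+b\sum_{i\neq j}r_{ik}-\theta\sum_{l\neq k}r_{jl}\Big).
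\end{align*}
For either choice in \eqref{param}, the two lines agree term by term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propG}]
The relations $\partial_t\Pi=b\sum_{j,k}u_{jk}\Pi_{jk}$ and $\Pi=(1+tu_{jk})\Pi_{jk}$ give
\begin{equation}\label{rec}
g_{m+1}=\frac{b}{m+1}\sum_{j,k}u_{jk}\,g^{jk}_m,\qquad g^{jk}_{m+1}=g_{m+1}-u_{jk}\,g^{jk}_m .
\end{equation}
Now $L$ and $R$ agree on $g_0=g_0^{jk}=1$. If they agree on every $g^{jk}_m$, identically in $(s,f)$, then they agree on every $u_{jk}g_m^{jk}$, by Lemma~\ref{lemKey} and Eq.~\eqref{step}. By Eq.~\eqref{rec}, they then agree on $g_{m+1}$ and on every $g_{m+1}^{jk}$. Hence
\begin{equation}\label{moments}
L[g_m]=R[g_m]\qquad\mbox{for all }m\geq0 .
\end{equation}
When $b=1$, one has $g_{nN}=\prod_{j,k}u_{jk}$, and Eq.~\eqref{dualPos} is proved.

When $b=-\theta$, the identities \eqref{moments} have to be summed. Set $c=nN\theta$. Let $\mu$ be the probability measure on the simplex $\{\tau_{jk}\geq0,\ \sum\tau_{jk}=1\}$ with density proportional to $\prod\tau_{jk}^{\theta-1}$, and write $\tau\cdot u=\sum\tau_{jk}u_{jk}$. Multiplying $nN$ gamma integrals, and writing the integration variables as $\rho\,\tau_{jk}$, gives Dirichlet's formula
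\begin{equation}\label{dirichlet}
\prod_{j,k}z_{jk}^{-\theta}=\frac1{\Gamma(c)}\int_0^\infty\rho^{c-1}\int e^{-\rho\,\tau\cdot z}\,d\mu(\tau)\,d\rho=\int(\tau\cdot z)^{-c}\,d\mu(\tau),\qquad\operatorname{Re}z_{jk}>0 .
\end{equation}
The choice $z_{jk}=1+tu_{jk}$, with $t$ small, shows that $g_m=\binom{-c}{m}\int(\tau\cdot u)^m\,d\mu$. The binomial coefficient is not zero. So, by Eq.~\eqref{moments}, $L$ and $R$ agree on each term of the series
\[
\phi_\rho=\int e^{\ima\rho\,\tau\cdot u}\,d\mu=\sum_{m\geq0}\frac{(\ima\rho)^m}{m!}\int(\tau\cdot u)^m\,d\mu,\qquad\rho>0 .
\]
This series is dominated by $\exp(\rho\max|u_{jk}|)$, whence $L[\phi_\rho]=R[\phi_\rho]$.

Suppose now that all $s_j$ and $\pm f_k$ have imaginary part at least $\eta>0$. Then $\operatorname{Im}u_{jk}\geq\eta$ on the domains of integration of both $L$ and $R$, so that $|\phi_\rho|\leq e^{-\eta\rho}$ there. Eq.~\eqref{dirichlet} with $z=-\ima u$ reads
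\[
\prod_{j,k}u_{jk}^{-\theta}=\frac{e^{-\ima\pi c/2}}{\Gamma(c)}\int_0^\infty\rho^{c-1}\phi_\rho\,d\rho ,
\]
and Fubini's theorem gives Eq.~\eqref{dualNeg}. For the lower half-plane, replace $\ima$ by $-\ima$.
\end{proof}

\subsection{Chiral ensembles}

The operators are now of type B. Eq.~\eqref{step} is used again, and a comparison of degrees takes the place of the induction.

\begin{proof}[Proof of Proposition \ref{propCh}]
Take $\theta'=1/\theta$, $\kappa=\gamma+\frac12$ and $\kappa'=\gamma'+\frac12$, so that $1+2\kappa'=(1+2\kappa)/\theta$. Assume first that $\gamma$ is large enough for $\kappa$ and $\kappa'$ to be positive. Let $a$ range over the two square roots of $-1/\theta$, and set
\[
K=\prod_{j,k}\big(y_j^2+x_k^2/\theta\big)=\prod_{j,k,a}(y_j-ax_k),\qquad K^a_{jk}=\frac{K}{y_j-ax_k}.
\]
Under the density $e^{-p_2}w/Z$, the vector $x^2$ is distributed as $\LbE_N^\gamma$. By Eq.~\eqref{bessel}, the identity $L[K]=R[K]$ thus becomes Eq.~\eqref{dualCh} when $s^2$ and $f^2$ are renamed $-s$ and $-f$.

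Since $K$ is invariant, the reflections act only on the denominator of $K^a_{jk}$. With $d_{jk}=y_j^2-a^2x_k^2$, this gives
\begin{align*}
D^y_jK^a_{jk}&=K^a_{jk}\Big(\frac{1+2\kappa'}{y_j+ax_k}-\theta'\sum_{i\neq j}\frac{2ax_k}{d_{ik}}+\sum_{l\neq k}\frac{2y_j}{d_{jl}}\Big),\\
-aD^x_kK^a_{jk}&=\frac1\theta\,K^a_{jk}\Big(\frac{1+2\kappa}{y_j+ax_k}-\sum_{i\neq j}\frac{2ax_k}{d_{ik}}+\theta\sum_{l\neq k}\frac{2y_j}{d_{jl}}\Big).
\end{align*}
Hence $K^a_{jk}$ satisfies Eq.~\eqref{cond}. Put $P=(L-R)[K]$ and $P^a_{jk}=(L-R)[K^a_{jk}]$. By Eq.~\eqref{step},
\begin{equation}\label{top}
P=\Big(s_j-af_k-\frac a2D_k^f\Big)P^a_{jk}.
\end{equation}

Two consequences of Lemma~\ref{lemParts} are needed. First, by induction on the degree, a monomial $h$ has $[h]_f=h(f)$ plus a polynomial of lower degree. So $P$ and $P^a_{jk}$ are polynomials, and $\deg P<2nN$. Second, $D_k^f[h]_f=[D_kh]_f$, so $L-R$ carries $D^x_k$ to $D^f_k$ and $D^y_j$ to $D^s_j$. On the invariant polynomials $K$ and $P$, these operators are plain derivatives. Thus $\partial_{s_j}P=\sum_{k,a}P^a_{jk}$ and $\partial_{f_k}P=-\sum_{j,a}aP^a_{jk}$, whence
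\[
\Big(\sum_js_j\partial_{s_j}+\sum_kf_k\partial_{f_k}\Big)P=\sum_{j,k,a}(s_j-af_k)P^a_{jk}.
\]
If $P\neq0$, then by Eq.~\eqref{top} each of the $2nN$ terms on the right has the same top-degree part as $P$. Euler's identity then forces $\deg P=2nN$, a contradiction. Therefore $P=0$.

It remains to allow all $\gamma>-1$. The $C_\lambda$ have non-negative coefficients \cite[Section VI.10]{Mac}, and $[\gamma+q]_\lambda\geq\prod_k(\gamma+1)_{\lambda_k}$ grows faster than any exponential in $|\lambda|$. So the series ${}_0\mathcal{F}_1(\gamma+q;x;-f)$ is dominated on $\mathbb{R}_+^N$ by a constant times $e^{p_1(x)/2}$, locally uniformly in $f$, and it can be integrated term by term. The same holds on the right of Eq.~\eqref{dualCh}. Both sides are thus entire in $(s,f)$, and each Taylor coefficient is a finite combination of moments divided by factors $[\gamma+q]_\lambda$ or $[\gamma'+q']_\lambda$. These coefficients are analytic in $\gamma>-1$. They agree for large $\gamma$, hence for all $\gamma>-1$.
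\end{proof}

\section{Conclusion}

The dualities \eqref{dualPos}--\eqref{dualCh} have been derived from the single rule \eqref{step}: on a polynomial satisfying Eq.~\eqref{cond}, the factor $y_j-ax_k$ acts in the same way whichever set of variables is averaged. No normalisation integral had to be evaluated. In the Gaussian case, one induction covers both the duality that changes $\beta$ and the duality that preserves it.

\appendix

\section{On the hypotheses for negative powers}

The numbering and the statements quoted from \cite{Des} are those of its January 2008 version.

Eq.~\eqref{dualNeg} does not hold for all non-real $s$ and $f$. Take $\beta=2$, $n=N=1$, the upper signs, $s=\ima$ and $f=-\ima$. The two sides are then
\[
\frac1{\sqrt\pi}\int_{\mathbb{R}}\frac{e^{-(x+\ima)^2}}{x+\ima}\,dx=-\ima\sqrt\pi
\qquad\mbox{and}\qquad
\frac1{\sqrt\pi}\int_{\mathbb{R}}\frac{e^{-(y-\ima)^2}}{y-\ima}\,dy=\ima\sqrt\pi .
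\]

A chiral analogue of Eq.~\eqref{dualNeg} is stated as the second part of \cite[Proposition 8]{Des}. It is omitted here because it fails as an equality of convergent integrals, whatever half-planes are chosen. For $\beta=2$, $\gamma=\gamma'=0$ and $n=N=1$, it would read
\[
e^{f}\int_0^\infty\frac{{}_0F_1(1;-xf)}{s+x}\,e^{-x}\,dx=-e^{s}\int_0^\infty\frac{{}_0F_1(1;-ys)}{y+f}\,e^{-y}\,dy .
\]
For fixed non-real $f$, the right-hand side is entire in $s$, while the left-hand side diverges logarithmically as $s\to0$ along the imaginary axis.

\end{document}
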